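\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{mcor}{Corollary}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{FRems}{Final Remarks}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Meas}{\mathbf{M}}
\newcommand{\MG}{\mathbf{M}(G)}
\newcommand{\ball}{\mathbf{B_1}}
\newcommand{\conv}{\star}
\newcommand{\squ}{\mathbin{\square}}
\newcommand{\ws}{weak$^\ast$}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\cf}{cf}


\begin{document}
\title[Measure algebras of topological groups]{The Ghahramani--Lau conjecture\\ for arbitrary topological groups}
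\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the convolution algebra of finite Radon measures on every
Hausdorff topological group is strongly Arens irregular. Losert, Neufang,
Pachl and Stepr\={a}ns had shown this for locally compact groups and for
Polish groups. The main new tool is a factorization theorem in which compact
sets are separated by convolution with measures. It also shows that, on a
metrizable group, every L-subalgebra of the measure algebra that does not live
on a single compact set is strongly Arens irregular.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The bidual of a Banach algebra $A$ carries two Arens products, and the two
topological centres record how far these products agree. Both centres contain
$A$. Following Dales and Lau \cite{DL}, one calls $A$ strongly Arens irregular
if they contain nothing else. For an infinite locally compact group $G$, Young
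\cite{Yo} found that the two products on $L^1(G)^{**}$ differ, and Lau and
Losert \cite{LL} proved that $L^1(G)$ is strongly Arens irregular. Lau
\cite{La} and Ghahramani and Lau \cite{GL} conjectured the same for the measure
algebra $\MG$. Neufang \cite{N2} confirmed this for non-compact groups under
cardinality restrictions. Losert, Neufang, Pachl and Stepr\={a}ns \cite{LNPS}
then proved it for all locally compact groups, and also for all Polish groups.
We know of no later extension of their theorem. A recent account of the
methods in this area is \cite{FG}, and Losert \cite{Lo} has shown that the
statement fails for Ch\'ebli--Trim\`eche hypergroups.

The finite Radon measures form a Banach algebra on any Hausdorff topological
group, so the question makes sense in that generality. For the related algebra
$LUC(G)^*$, the topological centre was determined for large classes of
non-locally compact groups by Ferri and Neufang \cite{FN} and by Pachl
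\cite{Pa}. For $\MG$, the proofs in \cite{LNPS} depend on finding as many
mutually singular translates of a measure as there are measures in the space
under consideration. The translates are obtained from Haar measure in the
locally compact case and from Baire category in the Polish case. Neither is
available on a general group.

In this paper we prove that $\MG$ is strongly Arens irregular for every
Hausdorff topological group. No completeness, countability or set-theoretic
assumption is needed.

\section{Main Result and preliminaries}\label{sec:main}

Scalars may be real or complex. We write $\ball(A)$ for the closed unit ball of
a normed space $A$. For a closed subspace $A_1$ of a Banach space $A$, its
annihilator is $A_1^\circ\subseteq A^*$, and $A_1^{**}$ is identified with
$A_1^{\circ\circ}$, the \ws\ closure of $A_1$ in $A^{**}$.

Let $(A,\conv)$ be a Banach algebra. For $\mu,\nu\in A$, $h\in A^*$ and
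$\fm,\fn\in A^{**}$ put
\[
\langle h\cdot\mu,\nu\rangle=\langle h,\mu\conv\nu\rangle,\quad
\langle\fn\odot h,\mu\rangle=\langle\fn,h\cdot\mu\rangle,\quad
\langle\fm\squ\fn,h\rangle=\langle\fm,\fn\odot h\rangle .
\]
Then $\squ$ is the first Arens product, and
$\langle\nu\odot h,\mu\rangle=\langle h,\mu\conv\nu\rangle$. The maps
$\fm\mapsto\fm\squ\fn$ and $\fn\mapsto\fn\odot h$ are \ws\ continuous. The
(left) \emph{topological centre} $Z_t(A^{**})$ consists of those $\fm$ for
which $\fn\mapsto\fm\squ\fn$ is \ws\ continuous too. It is a subalgebra
containing $A$, and for each closed subalgebra $B$ of $A$ we have
\begin{equation}\label{eq:sub}
Z_t(A^{**})\cap B^{**}\subseteq Z_t(B^{**}).
\end{equation}

Throughout, $G$ is a Hausdorff topological group with identity $e$. By $\MG$ we
denote the space of finite scalar-valued Borel measures $\mu$ on $G$ such that
$\abs\mu$ is inner regular with respect to compact sets. It is a Banach algebra
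under the total variation norm and the convolution
\begin{equation}\label{eq:conv}
\mu\conv\nu\,(E)=\int\nu(x^{-1}E)\,d\mu(x)=\int\mu(Ey^{-1})\,d\nu(y),
\end{equation}
where $E$ is a Borel set, and $\abs{\mu\conv\nu}\le\abs\mu\conv\abs\nu$. See
\cite[Chap.~2]{BCR} or \cite[\S444]{Fr}.

\begin{mthm}
For every Hausdorff topological group $G$ we have
$Z_t\bigl(\MG^{**}\bigr)=\MG$.
\end{mthm}

\begin{mcor}
The measure algebra of every Hausdorff topological group is strongly Arens
irregular.
\end{mcor}

\begin{proof}
The right topological centre of a Banach algebra is the left topological centre
of its opposite \cite[p.~22]{DL}. Apply the Main Theorem to $G$ and to
$G^{\mathrm{op}}$.
\end{proof}

For compact $K\subseteq G$, the measures concentrated on $K$ form the subspace
$\Meas(K)=C(K)^*$. Bounded continuous functions are regarded as elements of
$\MG^*$. Since $G$ is completely regular, $C_b(G)$ separates the points of
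$\MG$ and is dense in $L^1(\abs\mu)$ for each $\mu\in\MG$, and each element of
$C(K)$ extends to an element of $C_b(G)$ of the same norm. If $\phi\in C_b(G)$,
$K$ is compact and $\varepsilon>0$, then there is an open neighbourhood $V$ of
$e$ such that
\begin{equation}\label{eq:unif}
\abs{\phi(kv)-\phi(k)}\le\varepsilon\qquad(k\in K,\ v\in V).
\end{equation}

Two sets of measures are called \emph{singular} if $\mu\perp\nu$ for each $\mu$
in one and each $\nu$ in the other. An \emph{L-subspace} is a closed subspace
$A$ of $\MG$ such that $\mu\in A$ and $\nu\ll\abs\mu$ imply $\nu\in A$. If it
is also a subalgebra, it is an \emph{L-subalgebra}.

Two cardinal invariants govern the proof.

\begin{definition}
Let $\kappa$ be an infinite cardinal. A subset of $G$ is a
\emph{$\kappa$-neighbourhood} if it contains an intersection of at most
$\kappa$ neighbourhoods of $e$. The \emph{pseudocharacter} $\psi(G)$ is the
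least infinite $\kappa$ for which $\{e\}$ is a $\kappa$-neighbourhood.

A family $\cK$ of compact subsets of $G$ \emph{carries} an L-subspace $A$ if
every $\mu\in A$ is concentrated on a countable union of members of $\cK$. We
let $\rho(A)$ be the least infinite cardinal $\rho$ such that some family of at
most $\rho$ compact sets carries $A$, and we put $\rho(G)=\rho(\MG)$.
\end{definition}

An intersection of at most $\kappa$ many $\kappa$-neighbourhoods is again a
$\kappa$-neighbourhood. Looking at the point masses $\delta_x$, we see that $G$
is covered by $\rho(G)$ compact sets. If $\cK$ carries $A$ and is closed under
finite unions, then $\bigcup_{K\in\cK}\bigl(A\cap\Meas(K)\bigr)$ is a dense
subspace of $A$.

The normalized Haar measure of a compact subgroup $L$ is written $\lambda_L$.
If $L$ and $H$ are compact and normal, then $\lambda_L$ is a central idempotent
of $\MG$ and $\lambda_L\conv\lambda_H=\lambda_{LH}$. For $\phi\in C_b(G)$, the
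functional $\lambda_L\odot\phi$ is given by the continuous function
$x\mapsto\int\phi(xl)\,d\lambda_L(l)$.

\begin{lemma}\label{lem:quot}
If $L$ is a compact normal subgroup of $G$, then the Banach algebras
$\MG\conv\lambda_L$ and $\Meas(G/L)$ are isomorphic.
\end{lemma}

\begin{proof}
The quotient map $q\colon G\to G/L$ induces a contractive homomorphism
$q_*\colon\MG\to\Meas(G/L)$. If $C\subseteq G/L$ is compact, so is $q^{-1}(C)$
\cite[5.24]{HR}. By the Hahn--Banach theorem, each measure on $C$ lifts to a
measure on $q^{-1}(C)$ of the same norm. Every element of $\Meas(G/L)$ is an
absolutely convergent sum of compactly supported measures, so $q_*$ is onto.
We have $q_*(\mu\conv\lambda_L)=q_*\mu$. Finally, $q_*\mu=0$ implies
$\mu\conv\lambda_L=0$, because $\lambda_L\odot\phi$ factors through $q$ for
each $\phi\in C_b(G)$. Thus $q_*$ is bijective on the closed subalgebra
$\MG\conv\lambda_L$.
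\end{proof}

We now describe the proof. Like \cite{LNPS}, we use Neufang's factorization
method \cite{N1,N2}: the centre is small if some functional $h$ has a large
orbit. Our construction of $h$ differs from that of \cite{LNPS} in two ways.
First, we prescribe $h$ on a copy of a whole space $\Meas(K)$ at a time, and we
use only continuous functions as targets. This is modelled on the dense orbits
constructed in $LUC(G)$ in \cite{FN,Pa}. By Goldstine's theorem these targets
suffice, so the number of copies needed for $K$ is at most $\psi(G)$, however
large $\Meas(K)$ may be. Second, we separate the copies by convolution with
measures. A family of fewer than $\rho(G)$ compact sets might cover a
non-compact group $G$, leaving no point to translate by, but some probability
measure vanishes on all its members.

These ideas are carried out in Sections \ref{sec:sep} and \ref{sec:fact}. They
prove the Main Theorem for a non-compact group unless it has compact normal
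subgroups $L$ with $\psi(G/L)<\psi(G)$. The remaining case is handled in
Sections \ref{sec:classes}--\ref{sec:proof} by induction on $\psi(G)$. There we
follow the plan of \cite[Sections 7--9]{LNPS}, with proofs that do not need
local compactness. The only case of the Main Theorem that we take as known is
that of compact metrizable groups.

\section{Functionals and small neighbourhoods}\label{sec:tools}

The first two lemmas are \cite[Lemmas 3 and 6]{LNPS}. We recall the short
proofs.

\begin{lemma}\label{lem:centre}
Let $A$ be a Banach algebra, $A_1$ a closed subspace and $h\in A^*$. If the
\ws\ closure $Q$ of $\ball(A)\odot h$ contains $\ball(A_1^\circ)$, then
$Z_t(A^{**})\subseteq A+A_1^{**}$.
\end{lemma}

\begin{proof}
The map $\fn\mapsto\fn\odot h$ sends the compact space $\ball(A^{**})$
continuously onto $Q$, so it is a quotient map. For $\fm\in Z_t(A^{**})$, the
number $\langle\fm,\fn\odot h\rangle=\langle\fm\squ\fn,h\rangle$ depends
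continuously on $\fn$. Hence $\fm$ is \ws\ continuous on $Q$, and so on the
unit ball of $A_1^\circ=(A/A_1)^*$. The Krein--\v Smulian theorem gives
$\mu\in A$ with $\fm-\mu\in A_1^{\circ\circ}$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $(D_t)$ be a family of pairwise singular subspaces of $\MG$, and let
$h_t\in\ball(D_t^*)$. Then some $h\in\ball(\MG^*)$ extends every $h_t$.
\end{lemma}

\begin{proof}
The norm is additive on pairwise singular measures. So the $h_t$ define a
functional of norm at most $1$ on the algebraic direct sum of the $D_t$, and
the Hahn--Banach theorem applies.
\end{proof}

Next we collect some elementary properties of $\kappa$-neighbourhoods.

\begin{lemma}\label{lem:null}
Let $\sigma\in\MG$ be positive and let $C$ be a compact set with
$\sigma(C)=0$. There is a symmetric $\aleph_0$-neighbourhood $W$ such that
$\sigma(CX)=0$ for every compact $X\subseteq W$.
\end{lemma}

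\begin{proof}
The measure $\sigma$ is concentrated on a union of compact sets $C_n$
($n\in\mathbb N$) disjoint from $C$. The compact sets $C^{-1}C_n$ and
$C_n^{-1}C$ do not contain $e$. Let $W$ be the complement of the union of all
these sets. Then $CW$ misses every $C_n$.
\end{proof}

\begin{lemma}\label{lem:weight}
For every compact $K\subseteq G$, the space $C(K)$ has a dense subset of
cardinality at most $\psi(G)$.
\end{lemma}

\begin{proof}
Choose at most $\psi(G)$ open neighbourhoods $V_i$ of $e$ with
$\bigcap_iV_i^{-1}V_i=\{e\}$. For each $i$ take a finite partition of unity on
$K$ subordinate to the left translates of $V_i$. If $y\ne z$ in $K$, then
$y^{-1}z\notin V_i^{-1}V_i$ for some $i$, and a member of the $i$-th partition
which is non-zero at $y$ vanishes at $z$. So these functions separate points,
and the Stone--Weierstrass theorem applies.
\end{proof}

\begin{lemma}\label{lem:normal}
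Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item If $\kappa\ge\rho(G)$, then every $\kappa$-neighbourhood contains a
closed normal subgroup of $G$ which is a $\kappa$-neighbourhood.
\item If a compact normal subgroup $H$ is a $\kappa$-neighbourhood, then $H$ is
an intersection of at most $\kappa$ open sets, and $\psi(G/H)\le\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cover $G$ by a family $\cK$ of at most $\kappa$ compact sets. For each
neighbourhood $U$ of $e$ and each $K\in\cK$ there is a closed symmetric
neighbourhood $V$ of $e$ with $VV\subseteq U$ and $xVx^{-1}\subseteq U$ for all
$x\in K$. Start with at most $\kappa$ closed symmetric neighbourhoods whose
intersection lies in the given set, and close this family under the choice of
such a $V$. The resulting family has at most $\kappa$ members, and its
intersection is a closed normal subgroup.

(2) Take at most $\kappa$ closed neighbourhoods $U_i$ of $e$, forming a family
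closed under finite intersections, with $\bigcap_iU_i\subseteq H$. If
$y\in U_iH$ for all $i$, then the compact set $yH$ meets every $U_i$. It
therefore meets $\bigcap_iU_i$, and so $y\in H$. Thus $H$ is the intersection
of the open sets $(\operatorname{int}U_i)H$, which gives both assertions.
\end{proof}

\section{Separation of compact sets}\label{sec:sep}

In this section $A$ is an L-subalgebra of $\MG$ which is not contained in
$\Meas(K)$ for any compact $K$. We put $\rho=\rho(A)$ and $\tau=\psi(G)$, and
we assume that one of the following holds.
\begin{itemize}
\item[(I)] $\tau\le\rho$.
\item[(II)] $A=\MG$, $\tau>\rho$, and no compact subset of $G$ is a
$\kappa$-neighbourhood with $\kappa<\tau$.
\end{itemize}
In case (I), call a set \emph{admissible} if it has exactly one element. In
case (II), call a non-empty set $T$ admissible if $\abs T<\tau$, or if
$\abs T=\tau$ and $\cf\tau>\rho$. In both cases, every set of cardinality at
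most $\tau$ can be partitioned into at most $\rho$ admissible sets.

\begin{lemma}\label{lem:outside}
Let $\cK$ be a family of fewer than $\rho$ compact sets. Then $A$ contains a
compactly supported probability measure that vanishes on every member of $\cK$.
\end{lemma}

\begin{proof}
The family $\cK$ does not carry $A$. If it is finite, this holds because its
union is compact, and otherwise it holds by the minimality of $\rho$. Take
$\mu\in A$ that is not concentrated on any countable union of members of $\cK$,
and choose such a union $E$ with $\abs\mu(E)$ maximal. Then
$\abs\mu(K\setminus E)=0$ for all $K\in\cK$. Restrict $\abs\mu$ to a compact
subset of $G\setminus E$ of positive measure, and normalize.
\end{proof}

\begin{lemma}\label{lem:pack}
Let $C$ be a non-empty compact set, $W$ a $\rho$-neighbourhood and $T$ an
admissible set. There are a compact set $X$ and points $x_t\in W\cap X$
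$(t\in T)$ such that the sets $Cx_t$ are pairwise disjoint. In case {\rm(I)} we
can take $x_t=e$.
\end{lemma}

\begin{proof}
Case (I) is trivial, so assume (II). The set $D=C^{-1}C$ is compact and
symmetric. We choose points $y_\xi\in W\setminus D$ for $\xi<\tau$ by
recursion. For $\eta<\xi$ we have $y_\eta\notin D$, so $G\setminus Dy_\eta$ is
a neighbourhood of $e$. Hence
\[
W\setminus\bigcup_{\eta<\xi}Dy_\eta
\]
is a $(\rho+\abs\xi)$-neighbourhood. As $\rho+\abs\xi<\tau$, it is not
contained in $D$. Let $y_\xi$ be one of its points outside $D$. The sets
$Cy_\xi$ are then pairwise disjoint.

Now cover $G$ by $\rho$ compact sets. One of them contains at least $\abs T$ of
the points $y_\xi$. Indeed, if $\abs T<\tau$ this follows from
$\rho\cdot\abs T<\tau$, and if $\abs T=\tau$ it follows from $\cf\tau>\rho$.
Take this set for $X$.
\end{proof}

\begin{proposition}\label{prop:sep}
Let $\gamma\le\rho$ be an ordinal. For $\alpha<\gamma$ let $K_\alpha$ be
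non-empty compact sets and $T_\alpha$ pairwise disjoint admissible sets. Then
there are compactly supported probability measures $\sigma_t\in A$
$(t\in\bigcup_\alpha T_\alpha)$ such that the sets
\[
\{\mu\conv\nu:\ \mu\in\Meas(K_\alpha),\ \nu\ll\sigma_t\}
\qquad(\alpha<\gamma,\ t\in T_\alpha)
\]
are pairwise singular.
\end{proposition}

\begin{proof}
By recursion on $\alpha$ we construct the measures $\sigma_t$ for
$t\in T_\alpha$, together with a compact set $E_\alpha$. Suppose that $E_\beta$
has been defined for $\beta<\alpha$. Since $\abs\alpha<\rho$, Lemma
\ref{lem:outside} gives a probability measure $\sigma\in A$ with compact
support $S$ such that $\sigma(K_\alpha^{-1}E_\beta)=0$ for all $\beta<\alpha$.
Applying Lemma \ref{lem:null} to each of these null sets and intersecting, we
get a $\rho$-neighbourhood $W$ with
\begin{equation}\label{eq:stable}
\sigma(K_\alpha^{-1}E_\beta\,x^{-1})=0\qquad(x\in W,\ \beta<\alpha).
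\end{equation}
Apply Lemma \ref{lem:pack} to $C=K_\alpha S$, $W$ and $T_\alpha$, and put
\[
\sigma_t=\sigma\conv\delta_{x_t}\quad(t\in T_\alpha),\qquad
E_\alpha=K_\alpha SX .
\]
We have $\sigma_t\in A$, since $x_t=e$ in case (I) and $A=\MG$ in case (II).

Let $t\in T_\alpha$, $\mu\in\Meas(K_\alpha)$ and $\nu\ll\sigma_t$. Then
$\mu\conv\nu$ is concentrated on $K_\alpha Sx_t$. As $t$ runs through
$T_\alpha$, these sets are pairwise disjoint subsets of $E_\alpha$. For
$\beta<\alpha$, formula \eqref{eq:stable} says that
$\sigma_t(K_\alpha^{-1}E_\beta)=0$, and so
\[
\abs{\mu\conv\nu}(E_\beta)\le\int_{K_\alpha}\abs\nu(k^{-1}E_\beta)\,d\abs\mu(k)
\le\norm\mu\,\abs\nu(K_\alpha^{-1}E_\beta)=0 .
\]
Thus $\mu\conv\nu$ is also singular to all measures arising at earlier stages.
\end{proof}

\section{Factorization through continuous functions}\label{sec:fact}

\begin{theorem}[Factorization]\label{th:fact}
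Let $A$ be an L-subalgebra of $\MG$ which is not contained in $\Meas(K)$ for
any compact $K$, and assume {\rm(I)} or {\rm(II)}. Then there is
$h\in\ball(A^*)$ such that
\[
\{\nu\odot h:\ \nu\in A\text{ a probability measure}\}
\]
is \ws\ dense in $\ball(A^*)$. Consequently $Z_t(A^{**})=A$.
\end{theorem}

\begin{proof}
Let $\cK$ be a family of at most $\rho$ non-empty compact sets which carries
$A$ and is closed under finite unions. By Lemma \ref{lem:weight}, for each
$K\in\cK$ there is a set $\Phi_K\subseteq\ball(C_b(G))$ of cardinality at most
$\tau$ whose restrictions to $K$ are norm dense in $\ball(C(K))$. For each $K$,
partition the set of triples $(K,\phi,n)$, with $\phi\in\Phi_K$ and $n$ a
positive integer, into at most $\rho$ admissible sets. Enumerate all the pieces
as $T_\alpha$ ($\alpha<\gamma$), where $\gamma\le\rho$, and let $K_\alpha$ be
the common first entry of the triples in $T_\alpha$. Take the measures
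$\sigma_t$ from Proposition \ref{prop:sep}.

Fix $t=(K,\phi,n)$. Choose $V$ as in \eqref{eq:unif} with $\varepsilon=1/n$.
Finitely many right translates of $V$ cover the support of $\sigma_t$, so
$\sigma_t(Vs)>0$ for some $s\in G$. Let $\nu_t\in A$ be the normalized
restriction of $\sigma_t$ to $Vs$, and put $h_t(y)=\phi(ys^{-1})$. For $k\in K$
and $y\in Vs$ we have $\abs{h_t(ky)-\phi(k)}\le1/n$. Therefore
\[
\abs{\langle h_t,\mu\conv\nu_t\rangle-\langle\phi,\mu\rangle}\le\norm\mu/n
\qquad(\mu\in\Meas(K)).
\]
The subspaces $D_t=\Meas(K)\conv\nu_t$ are pairwise singular. By Lemma
\ref{lem:glue}, some functional of norm at most $1$ on $\MG$ agrees with $h_t$
on $D_t$ for every $t$. Its restriction $h$ to $A$ satisfies
\begin{equation}\label{eq:approx}
\abs{\langle\nu_t\odot h,\mu\rangle-\langle\phi,\mu\rangle}\le\norm\mu/n
\qquad\bigl(t=(K,\phi,n),\ \mu\in A\cap\Meas(K)\bigr).
\end{equation}

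Now let $f\in\ball(A^*)$, $K\in\cK$ and
$\mu_1,\dots,\mu_r\in A\cap\Meas(K)$. The restriction of $f$ to
$A\cap\Meas(K)$ extends to an element of $\ball(C(K)^{**})$. By Goldstine's
theorem, $f$ can be approximated arbitrarily well at $\mu_1,\dots,\mu_r$ by
functions $\phi\in\Phi_K$. By \eqref{eq:approx}, it can then be approximated at
these measures by the functionals $\nu_t\odot h$. All these functionals lie in
$\ball(A^*)$, and the directed union of the spaces $A\cap\Meas(K)$ is dense in
$A$. This proves \ws\ density. The last assertion is Lemma \ref{lem:centre}
with $A_1=\{0\}$.
\end{proof}

Condition (I) always holds when $\psi(G)=\aleph_0$. Applying the theorem to $G$
and $G^{\mathrm{op}}$, we obtain the following.

\begin{corollary}\label{cor:metr}
Let $G$ be metrizable or, more generally, of countable pseudocharacter. Every
L-subalgebra of $\MG$ that is not contained in $\Meas(K)$ for any compact $K$
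is strongly Arens irregular.
\end{corollary}

If such a group $G$ is not compact, the corollary applies to every non-zero
L-subspace that is an ideal, because the translates of a non-zero measure
cannot all be supported in one compact set. Examples besides $\MG$ are the
ideal of continuous measures and, for $G=\mathbb R$, the ideal of measures
whose Fourier transforms vanish at infinity.

\section{Compact normal subgroups and two classes of measures}
\label{sec:classes}

In this section and the next we put $\tau=\psi(G)$ and assume:
\begin{itemize}
\item[(III)] $\tau>\rho(G)$, and some compact subset of $G$ is a
$\kappa$-neighbourhood with $\kappa<\tau$.
\end{itemize}
Fix a cardinal $\kappa_0$ with $\rho(G)\le\kappa_0<\tau$ for which a compact
$\kappa_0$-neighbourhood exists. For $\kappa_0\le\kappa<\tau$, let $\cL_\kappa$
be the set of compact normal subgroups of $G$ that are
$\kappa$-neighbourhoods, and put $\cL=\bigcup_\kappa\cL_\kappa$. By Lemma
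\ref{lem:normal}(1), every $\kappa$-neighbourhood contains a member of
$\cL_\kappa$. Also, $\cL_\kappa$ is closed under intersections of at most
$\kappa$ members. We direct $\cL$ by reverse inclusion. From \eqref{eq:unif}
and inner regularity we get
\begin{equation}\label{eq:weak}
\lim_{L\in\cL}\,\langle\phi,\mu\conv\lambda_L\rangle=\langle\phi,\mu\rangle
\qquad(\mu\in\MG,\ \phi\in C_b(G)).
\end{equation}

Let $M_1$ be the norm closure of $\bigcup_{L\in\cL}\MG\conv\lambda_L$, and let
$M_0$ be the space of measures singular to $M_1$. These correspond to the
approximately invariant and the strongly singular measures of \cite{LNPS}.
Clearly $M_1$ is an ideal, and
\begin{equation}\label{eq:ai}
\lim_{L\in\cL}\,\norm{\mu\conv\lambda_L-\mu}=0\qquad(\mu\in M_1).
\end{equation}

\begin{lemma}\label{lem:band}
The spaces $M_0$ and $M_1$ are translation invariant L-subspaces, and
$\MG=M_0\oplus M_1$.
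\end{lemma}

\begin{proof}
Let $\mu=\mu\conv\lambda_L$ with $L\in\cL$, and let $\phi\in C_b(G)$. The
measure $\mu$ is concentrated on a $\sigma$-compact set $F$. By
\eqref{eq:unif}, there is an $\aleph_0$-neighbourhood $W$ with
$\phi(yx)=\phi(y)$ for $y\in F$ and $x\in W$. Choose $L'\in\cL$ inside
$L\cap W$. Then $\phi\mu$ is invariant under right translation by $L'$, so
$\phi\mu\in M_1$. By continuity, $M_1$ is closed under multiplication by
$C_b(G)$. Since $C_b(G)$ is dense in each $L^1(\abs\mu)$, it follows that $M_1$
is an L-subspace.

Given a positive measure $\mu$, choose a positive $\nu\in M_1$ for which the
$\nu$-absolutely continuous part of $\mu$ has maximal mass. This is possible
because $M_1$ is closed under absolutely convergent sums. That part belongs to
$M_1$, and the remainder belongs to $M_0$. The other assertions follow at once.
\end{proof}

\begin{lemma}\label{lem:chain}
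Let $\omega\in M_0$ be positive, $\kappa_0\le\kappa<\tau$ and
$L_0\in\cL_\kappa$. There are a decreasing family of groups
$L_\alpha\in\cL_{\kappa+\abs\alpha}$ and Borel sets $E_\alpha$ $(\alpha<\tau)$
such that
\begin{enumerate}
\item $L_\beta=\bigcap_{\alpha<\beta}L_\alpha$ for limit ordinals $\beta<\tau$,
and $\bigcap_{\alpha<\tau}L_\alpha=\{e\}$;
\item $\omega$ is concentrated on $E_\alpha$, and
$E_\alpha L_{\alpha+1}=E_\alpha$;
\item $\nu\conv\lambda_{L_\alpha}(E_\alpha)=0$ for every $\nu\in\MG$.
\end{enumerate}
In particular, $\omega\conv\lambda_{L_\beta}$ is concentrated on $E_\alpha$
whenever $\alpha<\beta<\tau$.
\end{lemma}

\begin{proof}
Let $U_\alpha$ ($\alpha<\tau$) be neighbourhoods of $e$ with intersection
$\{e\}$. At limit stages take intersections. Suppose that $L=L_\alpha$ has been
defined. Since $\omega\perp\omega\conv\lambda_L$, there are compact sets $C_n$
($n\in\mathbb N$), null for $\omega\conv\lambda_L$, on whose union $\omega$ is
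concentrated. By Lemma \ref{lem:null} we can choose
$L_{\alpha+1}\in\cL_{\kappa+\abs\alpha}$ inside $L\cap U_\alpha$ so that the
$\sigma$-compact set $F=\bigcup_nC_nL_{\alpha+1}$ is still null for
$\omega\conv\lambda_L$.

The function $u(y)=\lambda_L(y^{-1}F)$ is Borel and constant on the cosets of
$L$. By \eqref{eq:conv}, $\int u\,d\omega=0$. Hence
$E_\alpha=\{y\in F:u(y)=0\}$ satisfies (2). Moreover,
$\lambda_L(y^{-1}E_\alpha)=0$ for every $y\in G$. This is clear when $u(y)=0$,
and when $u(y)>0$ the coset $yL$ misses $E_\alpha$. Now \eqref{eq:conv} gives
(3).
\end{proof}

\section{Separation of the measures in $M_0$}\label{sec:ss}

We keep assumption (III). The next proposition adapts
\cite[Theorems 10 and 30]{LNPS}.

\begin{proposition}\label{prop:thin}
Every non-zero positive $\omega\in M_0$ has $2^\tau$ pairwise singular right
translates. Moreover,
\[
Z_t\bigl(\MG^{**}\bigr)\subseteq\MG+M_1^{**}.
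\]
\end{proposition}

\begin{proof}
Take $L_\alpha$ and $E_\alpha$ from Lemma \ref{lem:chain}. Since
\[
\int\omega(E_\alpha x^{-1})\,d\lambda_{L_\alpha}(x)
=\omega\conv\lambda_{L_\alpha}(E_\alpha)=0,
\]
there is $x_\alpha\in L_\alpha$ with $\omega(E_\alpha x_\alpha^{-1})=0$. For
$y\in x_\alpha L_{\alpha+1}$ we have $E_\alpha y^{-1}=E_\alpha x_\alpha^{-1}$,
and hence $\omega\conv\delta_y\perp\omega$.

To each $0$--$1$ sequence $d$ of length $\beta\le\tau$ we assign $p_d\in G$ so
that $p_d\in L_\alpha\,p_{d|\alpha}$ for all $\alpha<\beta$. Put
$p_\emptyset=e$. If $d$ has length $\alpha<\tau$, put $p_{d0}=p_d$ and
$p_{d1}=x_\alpha p_d$. If the length $\beta$ of $d$ is a limit ordinal, choose
$p_d$ in the intersection of the decreasing compact sets
$L_\alpha\,p_{d|\alpha}$ ($\alpha<\beta$). Suppose that $d$ and $d'$ have
length $\tau$ and first differ at $\alpha$, say with $d(\alpha)=1$. By
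normality,
\[
p_d\,p_{d'}^{-1}\in L_{\alpha+1}x_\alpha L_{\alpha+1}=x_\alpha L_{\alpha+1}.
\]
Thus $\omega\conv\delta_{p_d}\perp\omega\conv\delta_{p_{d'}}$, which proves the
first assertion.

By Lemma \ref{lem:weight}, $\abs{\Meas(K)}\le2^\tau$ for every compact $K$. As
$\rho(G)<\tau$, the space $\MG$ has a dense subset of cardinality at most
$2^\tau$, and so $\abs{\MG}\le2^\tau$. We can therefore enumerate as
$(F_\xi,g_\xi)$, $\xi<\gamma\le2^\tau$, all pairs consisting of a non-zero
finite-dimensional subspace $F_\xi$ of $M_0$ and a functional
$g_\xi\in\ball(F_\xi^*)$. Let $\omega_\xi\in M_0$ be the sum of the variations
of the elements of a basis of $F_\xi$.

A finite measure is singular to all but countably many members of any pairwise
singular family. Since $\abs\xi\cdot\aleph_0<2^\tau$ for $\xi<\gamma$, the
first assertion lets us choose $y_\xi\in G$ recursively so that the measures
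$\omega_\xi\conv\delta_{y_\xi}$ are pairwise singular. Lemma \ref{lem:glue}
gives $h\in\ball(\MG^*)$ which vanishes on $M_1$ and satisfies
$\langle h,\mu\conv\delta_{y_\xi}\rangle=\langle g_\xi,\mu\rangle$ for all
$\xi$ and all $\mu\in F_\xi$. Then $\delta_{y_\xi}\odot h$ vanishes on $M_1$
and equals $g_\xi$ on $F_\xi$. By Lemma \ref{lem:band}, these functionals are
\ws\ dense in $\ball(M_1^\circ)$. Apply Lemma \ref{lem:centre}.
\end{proof}

The idea of the next proof, splitting a cofinal family into an even and an odd
part, comes from \cite[Lemma 38 and Proposition 39]{LNPS}.

\begin{proposition}\label{prop:nolimit}
If $\mu\in M_0$ and $\mu\ne0$, then the net $(\mu\conv\lambda_L)_{L\in\cL}$ has
no \ws\ limit in $\MG^{**}$.
\end{proposition}

\begin{proof}
Put $\omega=\abs\mu$. It suffices to find cofinal sets $\cC,\cC'\subseteq\cL$
such that
\begin{equation}\label{eq:split}
\omega\conv\lambda_L\perp\omega\conv\lambda_{L'}\qquad(L\in\cC,\ L'\in\cC').
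\end{equation}
Indeed, choose $\phi\in\ball(C_b(G))$ with $\langle\phi,\mu\rangle\ne0$. By
Lemma \ref{lem:glue}, there is a functional $h$ that agrees with $\phi$ at
$\mu\conv\lambda_L$ for $L\in\cC$ and vanishes at $\mu\conv\lambda_L$ for
$L\in\cC'$. By \eqref{eq:weak}, $\langle h,\mu\conv\lambda_L\rangle$ has
different limits along $\cC$ and $\cC'$.

We shall use the following property of a chain $(L_\alpha)$ from Lemma
\ref{lem:chain}.
\begin{itemize}
\item[$(*)$] If $\theta\le\tau$ is a regular cardinal, $H\in\cL_\kappa$ with
$\kappa<\theta$, and $H\supseteq\bigcap_{\alpha<\theta}L_\alpha$, then
$H\supseteq L_\alpha$ for some $\alpha<\theta$.
\end{itemize}
To see this, write $H$ as an intersection of at most $\kappa$ open sets, using
Lemma \ref{lem:normal}(2). By compactness each of them contains some $L_\alpha$
with $\alpha<\theta$. Since $\theta$ is regular, one $\alpha$ works for all of
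them.

\smallskip\noindent\emph{Case 1: $\tau$ is regular.}
Take a chain for $\omega$. By $(*)$ with $\theta=\tau$, it is cofinal in $\cL$.
By Lemma \ref{lem:chain}, the measures $\omega\conv\lambda_{L_\alpha}$ are
pairwise singular. Let $\cC$ consist of the $L_\alpha$ with $\alpha$ even and
$\cC'$ of those with $\alpha$ odd.

\smallskip\noindent\emph{Case 2: $\tau$ is singular.}
Then $\kappa^+<\tau$ whenever $\kappa<\tau$. For $\kappa_0\le\kappa<\tau$ put
\[
\cC_\kappa=\{N\in\cL_{\kappa^+}:\ \omega\conv\lambda_N\perp
\omega\conv\lambda_H\text{ for all }H\in\cL_\kappa\}.
\]
We claim that every $L_0\in\cL_\kappa$ contains a member of $\cC_\kappa$. Take
a chain for $\omega$ starting at $L_0$, and let $N$ be its term with index
$\kappa^+$. Then $N\in\cL_{\kappa^+}$ and
$N=\bigcap_{\alpha<\kappa^+}L_\alpha$. If $H\in\cL_\kappa$, then
$HN\in\cL_\kappa$, so $(*)$ gives $\alpha<\kappa^+$ with $L_\alpha\subseteq HN$.
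Since $E_\alpha N=E_\alpha$, we obtain
\[
\omega\conv\lambda_H(E_\alpha)=\omega\conv\lambda_H\conv\lambda_N(E_\alpha)
=\omega\conv\lambda_{HN}\conv\lambda_{L_\alpha}(E_\alpha)=0 .
\]
As $\omega\conv\lambda_N$ is concentrated on $E_\alpha$, the claim follows.

If $\kappa<\kappa'$, then $\cC_\kappa\subseteq\cL_{\kappa'}$. Hence
$\omega\conv\lambda_N\perp\omega\conv\lambda_{N'}$ for $N\in\cC_\kappa$ and
$N'\in\cC_{\kappa'}$. Let $\cC$ be the union of the $\cC_\kappa$ for which
$\kappa=\aleph_\delta$ with $\delta$ even, and let $\cC'$ be the corresponding
union with $\delta$ odd. Both kinds of cardinal are unbounded in $\tau$, so
$\cC$ and $\cC'$ are cofinal by the claim. They satisfy \eqref{eq:split}.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

The inductive step is modelled on \cite[Theorem 40]{LNPS}. Without local
compactness, a functional on continuous functions need not be given by a Radon
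measure, so an additional tightness argument is required. We use the following
form of Prokhorov's theorem \cite[Theorem 8.6.7]{Bo}: a norm bounded, uniformly
tight set of Radon measures on a completely regular space is relatively compact
among the Radon measures for the topology of pointwise convergence on bounded
continuous functions.

\begin{theorem}\label{th:step}
Assume {\rm(III)}, and suppose that
$Z_t\bigl(\Meas(G/L)^{**}\bigr)=\Meas(G/L)$ for every $L\in\cL$. Then
$Z_t\bigl(\MG^{**}\bigr)=\MG$.
\end{theorem}

\begin{proof}
The centre contains $\MG$. By Proposition \ref{prop:thin}, it is therefore
enough to show that each $\fm\in Z_t(\MG^{**})\cap M_1^{**}$ is a measure.

For $L\in\cL$ put $\mu_L=\fm\squ\lambda_L$. This element lies in
$Z_t(\MG^{**})$ and in $(\MG\conv\lambda_L)^{**}$. By \eqref{eq:sub}, Lemma
\ref{lem:quot} and the hypothesis, $\mu_L\in\MG\conv\lambda_L$. We have
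$\norm{\mu_L}\le\norm\fm$ and
\begin{equation}\label{eq:mart}
\mu_{L'}\conv\lambda_L=\mu_L\qquad(L'\subseteq L).
\end{equation}
Let $\fn$ be any \ws\ cluster point of the net $(\lambda_L)$. By \eqref{eq:ai},
$\nu\squ\fn=\nu$ for $\nu\in M_1$, and continuity in the left factor gives
$\fm\squ\fn=\fm$. Since $\fm$ is in the centre and the net is bounded, it
follows that
\begin{equation}\label{eq:lim}
\mu_L\longrightarrow\fm\quad\text{in the \ws\ topology of }\MG^{**}.
\end{equation}

Fix $H\in\cL$. For $L\in\cL$ with $L\subseteq H$ put
$\omega_L=\abs{\mu_L}\conv\lambda_H$. If $L'\subseteq L\subseteq H$, then
\eqref{eq:mart} gives
\[
\omega_L\le\abs{\mu_{L'}}\conv\lambda_L\conv\lambda_H=\omega_{L'}.
\]
So $(\omega_L)$ is an increasing, norm bounded net of positive measures. The
norm is additive on positive measures, hence this net converges in norm to some
$\omega\in\MG$, and $\omega_L\le\omega$ for all $L\subseteq H$. Given
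$\varepsilon>0$, choose a compact set $C$ with
$\omega(G\setminus C)<\varepsilon$. Replacing $C$ by $CH$, we may assume that
$C=CH$. Then
\[
\abs{\mu_L}(G\setminus C)=\omega_L(G\setminus C)<\varepsilon
\qquad(L\subseteq H).
\]
By Prokhorov's theorem, the net $(\mu_L)$ has a cluster point $\mu\in\MG$ for
the topology $\sigma(\MG,C_b(G))$. Convolution by $\lambda_L$ is continuous for
this topology, so \eqref{eq:mart} yields $\mu\conv\lambda_L=\mu_L$ for all
$L\in\cL$.

Write $\mu=\mu^0+\mu^1$ with $\mu^0\in M_0$ and $\mu^1\in M_1$. By
\eqref{eq:ai} and \eqref{eq:lim}, the net $(\mu^0\conv\lambda_L)$ converges
\ws\ to $\fm-\mu^1$. Proposition \ref{prop:nolimit} forces $\mu^0=0$. Hence
$\fm=\mu^1\in\MG$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We argue by induction on the infinite cardinal $\tau=\psi(G)$. Assume that the
theorem holds for all Hausdorff groups of smaller pseudocharacter.

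Suppose first that (III) holds. By Lemma \ref{lem:normal}(2), we have
$\psi(G/L)<\tau$ for every $L\in\cL$, so Theorem \ref{th:step} applies.

If (III) fails and $G$ is not compact, then $A=\MG$ is not contained in any
$\Meas(K)$ with $K$ compact, and it satisfies (I) or (II). So Theorem
\ref{th:fact} applies.

Finally, let (III) fail and let $G$ be compact. Then $\rho(G)=\aleph_0$ and $G$
is a compact $\aleph_0$-neighbourhood, so the failure of (III) means that
$\tau=\aleph_0$. A compact group of countable pseudocharacter is metrizable,
and for compact metrizable groups the equality $Z_t(\MG^{**})=\MG$ is contained
in \cite[Theorem 17]{LNPS}.
\end{proof}

\begin{FRems}
(a) For a non-compact group $G$ without non-trivial compact normal subgroups,
Theorem \ref{th:fact} alone proves the Main Theorem. Indeed, (III) would give
$\{e\}\in\cL_{\kappa_0}$, contrary to $\kappa_0<\psi(G)$. So in this case
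$\ball(\MG^{**})\odot h=\ball(\MG^*)$ for a single functional $h$. This covers,
for example, the additive group of every non-zero Hausdorff topological vector
space.

(b) Such a functional does not exist for all groups. Let $G$ be infinite,
compact and abelian, and take complex scalars. For each character $\chi$, the
measure $\chi\lambda_G$ spans a one-dimensional ideal, so
\[
\abs{\langle\fn\odot h,\chi\lambda_G\rangle}\le
\norm\fn\,\abs{\langle h,\chi\lambda_G\rangle}.
\]
If $\ball(\MG^{**})\odot h$ contained every character, then all Fourier
coefficients of the restriction of $h$ to $L^1(G)$ would have modulus at least
$1$. This contradicts Bessel's inequality.
\end{FRems}

\end{document}
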